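\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathrm{Ex}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\Trial}{\textbf{Trial}}
\newcommand{\Estimate}{\textbf{Estimate}}
\newcommand{\Search}{\textbf{Search}}
\newcommand{\procbox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{A short proof of the sublinear bound for counting\\ $k$-cliques in low arboricity graphs}
\author{Claude}
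\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, $m$ edges, $n_k$ cliques of size $k$ and arboricity at most $\alpha$, accessible through degree, neighbor and pair queries. Eden, Ron and Seshadhri (SODA 2020) proved that a $(1\pm\eps)$-approximation of $n_k$ can be computed in expected time
\[
\min\Big\{\frac{n\alpha^{k-1}}{n_k},\ \frac{n}{n_k^{1/k}}+\frac{m\alpha^{k-2}}{n_k}\Big\}\cdot\poly(\log n,1/\eps,k^k).
\]
Most of their proof is devoted to recognizing smaller cliques that lie in too many $k$-cliques or are too expensive to explore, and to bounding the error caused by ignoring them.

We give a short, self-contained proof of the full theorem, using an algorithm that classifies nothing and ignores nothing. When the algorithm meets a $k$-clique, it lets the $k!$ orderings of that clique race against each other, and counts the clique only if the ordering through which it arrived wins. The resulting estimator is exactly unbiased, and a single first-moment inequality bounds both its variance and its running time.
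\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Counting the $k$-cliques of a graph is a basic algorithmic task, and sparse inputs are known to make it easier. The relevant measure of sparsity is the \emph{arboricity}, the least number of forests whose union contains all the edges. For a graph with $n$ vertices, $m$ edges and arboricity at most $\alpha$, Chiba and Nishizeki~\cite{CN85} compute the number $n_k$ of $k$-cliques in time $O(n+m\alpha^{k-2})$ for fixed $k$.

Eden, Ron and Seshadhri~\cite{ERS20} showed that an approximation can be obtained much faster when $n_k$ is large. They work in the general graph model. The vertex set is $V=\{1,\dots,n\}$, and an algorithm may ask for the degree $d(v)$ of a vertex $v$, for the $i$th neighbor of $v$, or whether two given vertices are adjacent. Their bound is nearly optimal, but its proof is long. The purpose of this paper is to replace that proof by a short one.

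\subsection{Results}

We prove the main theorem of~\cite{ERS20}, in the same model and with the same inputs. Put
\[
B=\min\left\{\frac{n\alpha^{k-1}}{n_k},\ \frac{n}{n_k^{1/k}}+\frac{m\alpha^{k-2}}{n_k}\right\},
\]
with $B=\infty$ if $n_k=0$.

\begin{thm}\label{thm:main}
There is an algorithm that receives $n$, $k$, a parameter $0<\eps<1$, query access to a graph $G$ and an upper bound $\alpha$ on its arboricity, and whose output lies in $[(1-\eps)n_k,(1+\eps)n_k]$ with probability at least $1-n^{-k}$. Its expected running time is
\[
B\cdot\poly(\log n,1/\eps,k^k).
\]
The number of queries it makes is at most its running time, and is always $O(m+n)$.
\end{thm}

For the number of queries, the proof gives the explicit bound $B\cdot k^{O(k)}\eps^{-2}\log^2 n$ in expectation. We use no lemma from~\cite{ERS20}, and no external algorithm for estimating $m$ or for searching over guesses of $n_k$. The only facts taken as known are the inequalities of Markov, Chebyshev and Hoeffding, and a routine for drawing geometric random variables. The lower bound of~\cite{ERS20} is a separate result, which we do not revisit.

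\subsection{Related Work}

Sublinear estimation of the number of edges goes back to Feige~\cite{Fei06} and to Goldreich and Ron~\cite{GR08}. The role of arboricity in this problem was found in~\cite{ERS19}, and Eden and Seshadhri~\cite{ES26} recently gave a streamlined account of it. For general graphs, triangles were treated by Eden, Levi, Ron and Seshadhri~\cite{ELRS17}, and $k$-cliques in~\cite{ERS18}. When uniformly random edges are also available, Assadi, Kapralov and Khanna~\cite{AKK19} have a simple algorithm for general graphs, whose complexity for cliques is governed by $m^{k/2}/n_k$.

The closest work is~\cite{ERS20}, and Section~\ref{subsec:start} lists what we take from it. Fichtenberger and Peng~\cite{FP22} simplify its algorithm in the model with random edges and transfer it to graph streams, keeping its assignment rule. Arboricity-dependent algorithms for triangles, in streams or with random edges, are due to Bera and Seshadhri~\cite{BS20}, to Bishnu, Chanda and Mishra~\cite{BCM26}, and to Eden, Rubinfeld and Vasilyan~\cite{ERV25}. These also rest on identifying edges that lie in many triangles. Eden, Ron and Rosenbaum~\cite{ERR22} showed that sampling an almost uniform $k$-clique can be strictly harder than counting, so Theorem~\ref{thm:main} cannot be obtained by way of such a sampler.

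Several of our tools are classical. Estimating the size of a search tree from a random part of it is an idea of Knuth~\cite{Knu75} and Purdom~\cite{Pur78}. Counting an object only when it is reached through one designated representative is the method of Karp, Luby and Madras~\cite{KLM89}. Our planted trees are an elementary instance of size-biasing along a path, as in Lyons, Pemantle and Peres~\cite{LPP95}. The contribution here is to choose the representative by a race in which the sampled tree itself takes part. We have not found this argument in the literature.

\subsection{Organization of the paper}

Section~\ref{sec:overview} is an informal overview, and the proofs do not depend on it. Section~\ref{sec:prel} recalls the degeneracy ordering. Section~\ref{sec:trees} defines the race and proves the one inequality we need about it. Section~\ref{sec:alg} gives the algorithm when a guess for $n_k$ is available, and Section~\ref{sec:final} removes the guess.

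\section{Overview of the algorithm and of the proof}\label{sec:overview}

Here we suppress factors that depend only on $k$ and $\eps$, and write ERS for~\cite{ERS20}.

\subsection{The starting point shared with ERS}\label{subsec:start}

As in ERS, we start from uniformly random vertices and extend ordered cliques one vertex at a time, drawing the next vertex from the neighbors of the lowest-degree vertex so far. We try each such neighbor with probability $1/b$, where $b\approx\min\{\alpha,n_k^{1/k}\}$. A starting vertex thus grows into a random tree $S$ of tuples, which contains any given ordered $k$-clique with probability $p=1/(nb^{k-1})$. About $1/(pn_k)$ trees are needed before a $k$-clique is expected to appear, and growing that many trees costs about $B$.

The obstacle is variance. If all $k$-cliques share a vertex, then the rare tree that starts there contributes a constant fraction of the expected count. The remedy of ERS, which we also adopt, is to assign each $k$-clique to one of its orderings, in such a way that no prefix serves too many cliques. ERS fix the assignment by thresholds. This requires a second algorithm that tests prefixes against the thresholds, a treatment of prefixes that are too expensive to test, and bounds on the number of cliques left unassigned.

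\subsection{Assigning cliques by a race}

Suppose that $S$ contains an ordering $x$ of a $k$-clique $C$. For every other ordering $x'$ of $C$, we grow a fresh random tree that is forced to contain $x'$. We count $x$ if $S$ is the cheapest of these $k!$ trees. The price of a tree is its number of nodes, plus a surcharge $L\approx B$ for every ordered $k$-clique in it.

Given that $S$ contains $x$, it is itself a random tree forced to contain $x$. So the race has the same distribution through whichever ordering we arrive. It has exactly one winner, and hence $C$ contributes exactly $p$ to the expected count.

\subsection{Why the winner is cheap}

The winning price controls the running time, because the trees are grown in parallel and abandoned once one of them is complete. It also controls the variance, because a tree of low price contains few $k$-cliques. To bound the winning price, it is enough to exhibit one ordering of each clique that is cheap on average. When $b\approx\alpha$, we sort each clique by the degeneracy ordering of $G$. The algorithm cannot compute this ordering, but it does not need to: the winner is never more expensive than any one contestant.

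\subsection{Summary of the simplifications and the role of arboricity}

\begin{asparaenum}
\item The race replaces the thresholds of ERS, their ``sociable'' and ``costly'' cliques, and the procedure that recognizes them. Every clique is assigned, so there is no loss to bound.
\item Concentration is needed only for the final average, and not level by level. The tree process is analyzed by linearity of expectation alone.
\item Arboricity enters only through the degeneracy ordering, which is used in the analysis and never by the algorithm.
\end{asparaenum}

\section{Preliminaries}\label{sec:prel}

We may assume that $2\le k\le n$, that $\eps\le1/2$, and that $\alpha$ is a positive integer. Let $a=\min\{2\alpha,n\}$. An \emph{ordered $t$-clique} is a tuple of $t$ distinct, pairwise adjacent vertices. We write $\mO_t$ for the set of ordered $t$-cliques, and $|y|$ for the length of a tuple $y$.

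We measure time in \emph{steps}. A step is a query, an elementary operation on numbers of $O(k\log n+\log(1/\eps))$ bits, the choice of a uniform vertex, or the drawing of a geometric random variable with success probability $1/b$ for an integer $2\le b\le n$. Such a variable can be drawn exactly in expected time $O(\log n)$ on a word RAM~\cite{BF13}. So a step takes expected time $\poly(k,\log n,\log(1/\eps))$, and it suffices to count steps.

\begin{definition}[Neighbors of an ordered clique, as in~\cite{ERS20}]
For an ordered clique $y$, let $\Gamma(y)$ be the neighbor list of the vertex of $y$ that has the least degree, with ties broken by label. Let $d(y)=|\Gamma(y)|$.
\end{definition}

Repeatedly delete from $G$ a vertex of minimum current degree. The order of deletion is the \emph{degeneracy ordering}~\cite{MB83}. Let $d^+(v)$ be the number of neighbors of $v$ that are deleted after $v$, and let $\kappa=\max_v d^+(v)$. Note that $\sum_v d^+(v)=m$. The following bounds are standard (compare~\cite{CN85,ERS20}).

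\begin{claim}\label{clm:deg}
We have $\kappa\le a$, $\kappa^2\le2m$ and $n_k\le\min\{m\kappa^{k-2},n\kappa^{k-1}\}$. Moreover, for every $t\ge1$,
\[
\sum_{y\in\mO_t}d(y)\le 2m\cdot t!\cdot a^{t-1}.
\]
\end{claim}

\begin{proof}
At some point the remaining graph has minimum degree $\kappa$. If it has $h$ vertices, then $\kappa<h\le n$, and its number of edges is at least $h\kappa/2$ and at most $\min\{m,\alpha h\}$. This gives the first two bounds. A vertex $v$ is the earliest vertex of at most $d^+(v)^{t-1}$ cliques of size $t$. Summing over $v$ with $t=k$ gives the bounds on $n_k$. Each of these $t$-cliques has $t!$ orderings $y$, all with $d(y)\le d(v)$, and $\sum_v d(v)=2m$. This gives the last bound.
\end{proof}

\section{Random trees and assignments}\label{sec:trees}

Throughout this section, fix integers $2\le b\le a$ and $L\ge1$, and put
\[
p=\frac{1}{nb^{k-1}},\qquad M=nb^{k-1}+ma^{k-2}.
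\]

\begin{definition}[The clique forest]
The nodes of the \textsf{clique forest} are tuples of vertices, and its roots are the $n$ tuples of length $1$. If a node $y$ is an ordered $t$-clique with $t<k$, then its children are the $d(y)$ tuples $(y,u)$ with $u\in\Gamma(y)$. All other nodes have no children. A node that is an ordered $k$-clique is called a \textsf{hit}.
\end{definition}

Every ordered $k$-clique does occur in the forest, because each of its vertices is adjacent to all the preceding ones. Its ancestors are its prefixes.

\begin{definition}[Random and planted trees]
Keep each parent--child link of the forest independently with probability $1/b$. The \textsf{random tree} $S$ is the set of nodes that remain connected to a uniformly chosen root. For a hit $x$, the \textsf{planted tree} $S_x$ is obtained in the same way, except that the root is the one above $x$, and the $k-1$ links between this root and $x$ are always kept.
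\end{definition}

A node belongs to a tree exactly when its root is chosen and the links above it are kept. Since the links are independent, we get the following.

\begin{fact}\label{fact:basic}
Let $y$ be a node and let $x$ be a hit.
\begin{compactenum}
\item $\Pr[y\in S]=p\,b^{k-|y|}$. In particular, $\Pr[x\in S]=p$.
\item Conditioned on $x\in S$, the tree $S$ is distributed as $S_x$.
\item If the longest common prefix of $x$ and $y$ has length $t\ge1$, then $\Pr[y\in S_x]=b^{t-|y|}$. If they have no common prefix, then $y\notin S_x$.
\end{compactenum}
\end{fact}

\begin{definition}[Prices and races]\label{def:race}
A hit has \textsf{price} $1+L$, and any other node has price $1$. The price $Z(T)$ of a tree $T$ is the sum of the prices of its nodes. Let $z=\EX[Z(S)]$.

In the \textsf{race} for a $k$-clique $C$, an independent planted tree $S_x$ is drawn for each of the $k!$ orderings $x$ of $C$. The \textsf{winner} is the ordering that minimizes $Z(S_x)$, with ties broken lexicographically. The \textsf{winning price} is $\mu(C)=\min_x Z(S_x)$.
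\end{definition}

\begin{claim}\label{clm:z}
$z\le k!\cdot p\,(M+Ln_k)$.
\end{claim}

\begin{proof}
The forest has $n$ roots and $k!\,n_k$ hits. By Claim~\ref{clm:deg}, it has at most $2m\,t!\,a^{t-1}$ nodes of length $t+1$. By Item~1 of Fact~\ref{fact:basic},
\[
\frac zp\le nb^{k-1}+\sum_{t=1}^{k-1}2m\,t!\,a^{t-1}b^{k-t-1}+L\,k!\,n_k .
\]
Now use $b\le a$ and $2\sum_{t=1}^{k-1}t!\le k!$.
\end{proof}

We call $b$ \emph{admissible} if $b\ge\kappa$ or $b^k\ge k!\,n_k$. The two alternatives correspond to the two expressions in the minimum that defines $B$.

\begin{claim}\label{clm:order}
If $b$ is admissible, then one can choose an ordering $\sigma(C)$ of each $k$-clique $C$ so that, for $1\le t\le k$, every $t$-tuple is a prefix of at most $b^{k-t}$ of the chosen orderings.
\end{claim}

\begin{proof}
If $b\ge\kappa$, sort each clique by the degeneracy ordering. Each of the $k-t$ vertices that follow a given prefix is one of the at most $\kappa$ later neighbors of its first vertex, and we are done.

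For the other case we prove a more general statement. \emph{If $\mH$ is a family of $j$-element sets with $j!\,|\mH|\le b^j$, then its members can be ordered so that, for $1\le t\le j$, every $t$-tuple is a prefix of at most $b^{j-t}$ of them.} We use induction on $j$ and then on $|\mH|$. The cases $j=1$ and $\mH=\emptyset$ are trivial.

Let $U$ be the union of the members of $\mH$. Some $v\in U$ lies in at most $b^{j-1}/(j-1)!$ members. Indeed, if $|U|\le b$ this holds for every $v\in U$, and otherwise an average element of $U$ lies in $j|\mH|/|U|\le b^{j-1}/(j-1)!$ members. In every member that contains $v$, put $v$ first, and order the remaining $j-1$ elements by the induction on $j$. Order the members that avoid $v$ by the induction on $|\mH|$. A tuple that starts with $v$ is a prefix only of members of the first kind, and any other tuple only of members of the second kind. The bound therefore follows from the choice of $v$ for the tuple $(v)$, and from the induction hypotheses for all other tuples.
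\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Winners are cheap]\label{lem:cheap}
If $b$ is admissible, then $p\sum_C\EX[\mu(C)]\le kz$, where the sum is over all $k$-cliques.
\end{lemma}

\begin{proof}
Take $\sigma$ from Claim~\ref{clm:order} and fix a node $y$. For $1\le t\le|y|$, at most $b^{k-t}$ of the orderings $\sigma(C)$ have a longest common prefix of length $t$ with $y$. By Items~3 and~1 of Fact~\ref{fact:basic},
\[
p\sum_C\Pr[y\in S_{\sigma(C)}]\ \le\ p\sum_{t=1}^{|y|}b^{k-t}\cdot b^{t-|y|}\ \le\ k\cdot\Pr[y\in S].
\]
Multiplying by the price of $y$ and summing over $y$ gives $p\sum_C\EX[Z(S_{\sigma(C)})]\le kz$. Finally, $\mu(C)\le Z(S_{\sigma(C)})$.
\end{proof}

\section{A race-based algorithm}\label{sec:alg}

We first explain how trees are grown and raced using queries.

A tree is generated depth first, one node at a time. At an ordered clique $y$ with $|y|<k$, degree queries identify the list $\Gamma(y)$. We do not scan this list. We jump from one kept position to the next by drawing a geometric random variable (as in~\cite{BB05}). A neighbor query then gives the child, and pair queries tell whether it is an ordered clique. In a planted tree, the forced child of a node is visited first, and is skipped if it is drawn again. Hence the first $j$ nodes of a tree, and whether there are any more, are determined in $O(kj)$ steps, however large the tree is.

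To race several trees, we grow them against a common clock. A tree spends one tick on each node and then idles for $L$ ticks if the node is a hit. A tree $T$ therefore finishes at tick $Z(T)$, and a tick costs $O(k)$ amortized steps per tree.

\procbox{
\Trial$(b,L)$
\smallskip
\begin{compactenum}
\item Grow a random tree $S$ completely, and compute $Z(S)$.
\item For each hit $x\in S$, with $C$ the set of its vertices, do:
\begin{compactenum}
\item Grow fresh, independent planted trees $S_{x'}$ for all orderings $x'\ne x$ of $C$ against a common clock. Stop after the first tick at which one of them finishes, or after tick $Z(S)$ if that comes earlier.
\item Set $W_x=1$ if $x$ wins the race for $C$ with $S$ in the role of $S_x$, and $W_x=0$ otherwise.
\end{compactenum}
\item \textbf{Return} $Y=\sum_{x}W_x$, where the sum is over the hits in $S$.
\end{compactenum}
}

The clock in Step~2(a) stops at the winning price. At that moment all trees of this price are known, so $W_x$ is determined.

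\subsection{Analysis of Trial}

\begin{lemma}\label{lem:trial}
If $b$ is admissible, then $\EX[Y]=pn_k$ and $\EX[Y^2]\le kz/L$. The expected number of steps of \Trial\ is $O\big(k^2(k!)^2z\big)$.
\end{lemma}

\begin{proof}
Let $x$ be an ordering of a $k$-clique $C$. By Fact~\ref{fact:basic}, the event $x\in S$ has probability $p$, and conditioned on it, $S$ and the trees of Step~2(a) for $x$ are distributed exactly as in the race for $C$ (Definition~\ref{def:race}). Each race has one winner. So, with $x$ ranging over the orderings of $C$,
\[
\EX[Y]=p\sum_C\sum_x\Pr[x\text{ wins the race for }C]=pn_k .
\]
Next, $Y$ is at most the number of hits in $S$, which is at most $Z(S)/L$. By the same conditioning and by Lemma~\ref{lem:cheap},
\[
\EX[Y^2]\le\frac{\EX[Y\cdot Z(S)]}{L}
=\frac pL\sum_C\sum_x\EX\big[Z(S_x)\cdot\mathbf 1_{x\text{ wins}}\big]
=\frac pL\sum_C\EX[\mu(C)]\le\frac{kz}{L}.
\]
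Finally, Step~1 takes $O(kz)$ steps in expectation. Conditioned on $x\in S$, the race for $x$ involves $k!$ trees and lasts $\EX[\mu(C)]$ ticks in expectation. Summing over the $k!$ orderings of each clique, Step~2 takes $O\big(k(k!)^2\cdot p\sum_C\EX[\mu(C)]\big)$ steps in expectation, and Lemma~\ref{lem:cheap} applies once more.
\end{proof}

\subsection{Analysis of Estimate}

The algorithm \Estimate\ receives a guess $g\ge1$ for $n_k$ and averages independent trials. We would like the surcharge $L$ to be about $M/g$, but $M$ involves $m$, which is unknown. A crude substitute $\tm$ is enough. It has to be $O(m)$ in expectation and only rarely much smaller than $m$. As in Feige's work~\cite{Fei06}, a sample of degrees provides this.

\procbox{
\Estimate$(g)$
\smallskip
\begin{compactenum}
\item Set $b=\min\{a,\lceil kg^{1/k}\rceil\}$, $p=1/(nb^{k-1})$, $K=2^{12}\,k\cdot k!/\eps^2$ and $s=\lceil K/(pg)\rceil$.
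\item Choose independent uniform vertices $u_1,\dots,u_s$, and set $\tm=\frac ns\sum_{i=1}^s d(u_i)$.
\item Set $L=\big\lceil(nb^{k-1}+2\tm a^{k-2})/g\big\rceil$.
\item Run \Trial$(b,L)$ independently $s$ times, obtaining $Y_1,\dots,Y_s$.
\item \textbf{Return} $X=\frac1{ps}\sum_{i=1}^sY_i$.
\end{compactenum}
}

\begin{thm}\label{thm:estimate}
Suppose that $1\le n_k\le g\le na^{k-1}$. Then the following hold for \Estimate$(g)$.
\begin{compactenum}
\item $X\ge0$ and $\EX[X]=n_k$.
\item If $g\le16n_k$, then $\Pr[\,|X-n_k|>\eps n_k]\le1/4$.
\item The expected number of steps is at most $k^{O(k)}\eps^{-2}B$.
\end{compactenum}
\end{thm}

Before proving the theorem, we check that $\tm$ is rarely too small.

\begin{claim}\label{clm:m}
If $1\le n_k\le g\le16n_k$, then $\Pr[\tm<m/2]\le1/8$.
\end{claim}

\begin{proof}
We first show that $\kappa g\le16mb^{k-1}$, using Claim~\ref{clm:deg}. If $b\ge\kappa$, then $\kappa g\le16\kappa n_k\le16m\kappa^{k-1}\le16mb^{k-1}$. If $b<\kappa$, then $b\ne a$, so $g\le b^k$ and $\kappa g\le\kappa^2b^{k-1}\le2mb^{k-1}$.

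Now $\tm\ge\frac ns\sum_i d^+(u_i)$. The right-hand side has mean $m$, and its variance is at most $\frac ns\sum_v d^+(v)^2\le n\kappa m/s$. By Chebyshev's inequality,
\[
\Pr[\tm<m/2]\le\frac{4n\kappa}{sm}\le\frac{4\kappa g}{Kmb^{k-1}}\le\frac{64}{K}\le\frac18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Either $b=a\ge\kappa$ or $b^k\ge k^kg\ge k!\,n_k$, so $b$ is admissible. Lemma~\ref{lem:trial} thus applies for every value of $L$, and Item~1 follows.

For Item~2, condition on any outcome of Step~2 with $\tm\ge m/2$. Then $L\ge M/g$. By Lemma~\ref{lem:trial} and Claim~\ref{clm:z},
\[
\EX[Y_i^2]\le k\cdot k!\cdot p\,(M/L+n_k)\le2k\cdot k!\cdot pg,
\]
and therefore
\[
\Var[X]\le\frac{2k\cdot k!\cdot g}{ps}\le\frac{2k\cdot k!\cdot g^2}{K}=\frac{\eps^2g^2}{2^{11}}\le\frac{\eps^2n_k^2}{8}.
\]
By Chebyshev's inequality, the conditional probability of error is at most $1/8$. Together with Claim~\ref{clm:m}, this gives Item~2.

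For Item~3, note that $nb^{k-1}\ge g$. This is our assumption if $b=a$, and otherwise both $n$ and $b$ are at least $g^{1/k}$. So rounding up at most doubles $s$ and $L$. Since $\EX[\tm]=2m$, we get $s\le2K/(pg)$ and $\EX[L]\le8M/g$. By Claim~\ref{clm:z} and $n_k\le g$,
\[
\EX[s z]\le2K\cdot k!\cdot\big(M/g+\EX[L]\big)\le18K\cdot k!\cdot M/g .
\]
By Lemma~\ref{lem:trial}, the expected number of steps is thus $k^{O(k)}\eps^{-2}M/g$. This also covers Step~2, as $z\ge1$. It remains to compare $M/g$ with $B$. We have $b\le a\le2\alpha$, $b\le2kg^{1/k}$, $m\le n\alpha$ and $g\ge n_k$. Hence
\[
\frac{nb^{k-1}}g\le(2k)^k\min\left\{\frac{n\alpha^{k-1}}{n_k},\frac n{n_k^{1/k}}\right\}
\qquad\text{and}\qquad
\frac{ma^{k-2}}g\le2^k\,\frac{m\alpha^{k-2}}{n_k}\le2^k\,\frac{n\alpha^{k-1}}{n_k}.
\]
Adding these, we conclude that
\begin{equation}\label{eq:B}
1\le M/g\le2(2k)^kB.\qedhere
\end{equation}
\end{proof}

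\section{Finalizing}\label{sec:final}

We remove the guess by repeated halving, as is usual in this area~\cite{ELRS17,ERS18}. The search is short to analyze because, by unbiasedness, Markov's inequality handles all guesses that are too large.

\procbox{
\Search$(n,k,\alpha,\eps)$
\smallskip
\begin{compactenum}
\item Let $r$ be the least odd integer with $r\ge16k\ln n$, and set $g=na^{k-1}$.
\item While $g\ge1$ do:
\begin{compactenum}
\item Let $X_g$ be the median of $r$ independent runs of \Estimate$(g)$.
\item If $X_g\ge g/4$, then \textbf{return} $X_g$. Otherwise halve $g$.
\end{compactenum}
\item \textbf{Return} $0$.
\end{compactenum}
\smallskip
\emph{Time limit.} If $n^k$ steps pass without an answer, read the whole graph and \textbf{return} the exact count, found by brute force in $O(k^2n^k)$ steps.
}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n_k=0$, then there are no hits and the output is always $0$. Suppose that $n_k\ge1$. By Claim~\ref{clm:deg} the first guess is at least $n_k$, so some guess lies in $[n_k,2n_k)$. Call a guess \emph{relevant} if it is at least $n_k$. There are at most $1+k\log_2n\le n^k$ relevant guesses. For the analysis, imagine that $X_g$ is computed for all of them, with no time limit, and let $\tau$ be the number of steps this takes.

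\smallskip\noindent\emph{Correctness.} If $g>16n_k$, then by Item~1 of Theorem~\ref{thm:estimate} and Markov's inequality, a run of \Estimate$(g)$ returns a value below $g/4$ with probability at least $3/4$. If $n_k\le g\le16n_k$, then by Item~2 it returns a value in $(1\pm\eps)n_k$ with probability at least $3/4$. In both cases, by Hoeffding's inequality, the median $X_g$ has the same property except with probability $e^{-r/8}\le n^{-2k}$. Let $\mathcal E$ be the event that this holds for all relevant guesses, so that $\Pr[\mathcal E]\ge1-n^{-k}$.

On $\mathcal E$, the loop does not stop while $g>16n_k$. It stops at the latest at the guess in $[n_k,2n_k)$, where $X_g\ge n_k/2>g/4$. The value it returns is therefore in $(1\pm\eps)n_k$. If the time limit intervenes, the output is exact.

\smallskip\noindent\emph{Running time.} By Item~3 of Theorem~\ref{thm:estimate}, $\EX[\tau]\le k^{O(k)}\eps^{-2}B\log^2n$. On $\mathcal E$ the algorithm takes $O(k^2\tau)$ steps, since it can reach the time limit only if $\tau\ge n^k$. It never takes more than $O(k^2n^k)$ steps, so the complement of $\mathcal E$ adds only $O(k^2)$ to the expectation. By~\eqref{eq:B}, this term is absorbed in $k^{O(k)}B$.

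\smallskip\noindent\emph{Queries.} Whatever the value of $n_k$, accompany each query by one query of a systematic scan of the degrees and neighbor lists of $G$. The scan ends after $n+2m$ queries, and from then on all queries are answered from the stored copy. This does not change the output, increases the running time by at most a factor of $O(\log n)$, and at most doubles the number of queries. It also ensures that there are never more than $2(n+2m)$ of them.
\end{proof}

\appendix
\section{Table of notations}

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$B$ & The target complexity, up to $\poly(\log n,1/\eps,k^k)$ factors\\
$\kappa$, $a$ & The degeneracy of $G$, and the known upper bound $\min\{2\alpha,n\}$ on it\\
$\Gamma(y)$, $d(y)$ & The neighbors and the degree of the lowest-degree vertex of $y$\\
$1/b$ & The probability of keeping a link of the clique forest\\
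$S$, $S_x$ & The random tree, and the tree planted at the hit $x$\\
$p$ & $1/(nb^{k-1})$, the probability that $S$ contains a given hit\\
$M$ & $nb^{k-1}+ma^{k-2}$\\
$L$ & The surcharge for a hit\\
$Z(T)$, $z$ & The price of a tree $T$, and the expected price of $S$\\
$\mu(C)$ & The winning price in the race for $C$\\
$g$, $\tm$ & The guess for $n_k$, and the substitute for $m$\\ \hline
\end{tabular}
\end{center}

\end{document}
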